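\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}_n^k}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\plat}{plat}
\DeclareMathOperator{\SYT}{SYT}

\title{Descents and plateaus of canon permutations\\ via cyclic shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A canon permutation is a word with $k$ copies of each of $1,\dots,n$ in which the first copies, the second copies, and so on, all spell the same permutation. Elizalde proved that the polynomial counting these words by descents and plateaus is an Eulerian polynomial times a generalized Narayana polynomial. We give a short, self-contained bijective proof of this theorem and of its refinement by the underlying permutation. It uses two operations on words: subtracting $1$ from every entry modulo $n$, and taking the reverse-complement of every maximal block formed by two consecutive letters.
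\end{abstract}

\section{Introduction}

\subsection{Canon permutations}

Fix $n,k\ge1$. Write $[n]=\{1,\dots,n\}$, let $\S_n$ be the symmetric group with its elements in one-line notation, and let $\id=12\dots n$. Let $\M$ be the multiset in which every element of $[n]$ has multiplicity $k$. In a word, the copies of a letter are numbered from left to right. For $\sigma\in\S_n$, let $\C_n^{k,\sigma}$ consist of the permutations of $\M$ in which, for every $j\in[k]$, the $j$th copies of the letters appear in the order $\sigma_1,\sigma_2,\dots,\sigma_n$. The members of the disjoint union $\C_n^k=\bigsqcup_{\sigma\in\S_n}\C_n^{k,\sigma}$ are the \emph{canon permutations}.

For a word $w=w_1\dots w_m$, let $\des(w)$ count its \emph{descents}, the indices $i\in[m-1]$ with $w_i>w_{i+1}$, and let $\plat(w)$ count its \emph{plateaus}, the indices with $w_i=w_{i+1}$. For instance, $313342114242$ lies in $\C_4^{3,3142}$ and has five descents and two plateaus. Set
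$$C_n^{k,\sigma}(t,u)=\sum_{\pi\in\C_n^{k,\sigma}}t^{\des(\pi)}u^{\plat(\pi)},\qquad
C_n^k(t,u)=\sum_{\sigma\in\S_n}C_n^{k,\sigma}(t,u),$$
and let $A_n(t)=\sum_{\sigma\in\S_n}t^{\des(\sigma)}$ be the Eulerian polynomial.

\subsection{Earlier proofs}

Elizalde showed that $C_n^k(t,u)$ is the product of $A_n(t)$ and a generalized Narayana polynomial, first for $k=2$~\cite{Eli-nonnesting} and then for all $k$~\cite{Eli-canon}, thereby settling a conjecture of Sulanke~\cite{Sulanke}. The proof in~\cite{Eli-canon} has two stages. One family of bijections turns $\sigma$ into a reverse-layered permutation with the same descent set. A second family, whose analysis is the most delicate part, removes the descents one at a time by changing how three groups of letters are interleaved. Later, Elizalde~\cite{Eli-symmetry} introduced arrow encodings of tableaux, which give, among other things, an involution that handles $\sigma=n\dots21$ in one step.

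Beck and Deligeorgaki~\cite{BD} found a shorter, non-bijective proof of the case $u=1$, which also covers weak descents ($u=t$) and more general posets. It rests on Stanley's theory of $(P,\omega)$-partitions~\cite[Thm.~3.15.8]{EC1} and on a theorem of Br\"and\'en~\cite{Branden} and Stembridge~\cite{Stembridge} comparing two labelings of a poset. It does not give the joint distribution of descents and plateaus.

Our goal is a proof of the full two-variable theorem that works directly with words and relies on no outside result. The key observation is that $\des(\pi)-\des(\sigma)$ does not change when the letters are renamed cyclically. This renaming moves no entry, and it replaces the entire second stage of~\cite{Eli-canon}. From the first stage we keep Elizalde's idea of exchanging two consecutive values that are not adjacent in $\sigma$, which we carry out by a plain reversal.

\section{Generalized Narayana polynomials}

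Let $\SYT(k^n)$ be the set of standard Young tableaux with $n$ rows of length $k$. For such a tableau $T$, let $\rho_T(i)$ be the row containing $i$, counted from the top. Let $\asc(T)$ and $\plat(T)$ be the numbers of $i\in[kn-1]$ with $\rho_T(i)>\rho_T(i+1)$ and with $\rho_T(i)=\rho_T(i+1)$, respectively. Following~\cite{Eli-canon,Sulanke}, the \emph{generalized Narayana polynomial} is
$$N_{n,k}(t,u)=\sum_{T\in\SYT(k^n)}t^{\asc(T)}u^{\plat(T)}.$$
The usual encoding of tableaux by lattice words translates this definition as follows.

\begin{lemma}\label{lem:id}
We have $C_n^{k,\id}(t,u)=N_{n,k}(t,u)$.
\end{lemma}

\begin{proof}
Given a permutation $\pi$ of $\M$, write the position of the $j$th copy of $r$ in row $r$ and column $j$ of an $n\times k$ array $T$. This is a bijection onto the arrays that contain each of $1,\dots,kn$ once and have increasing rows. The columns of $T$ increase exactly when $\pi\in\C_n^{k,\id}$. Since $\pi_i=\rho_T(i)$, we have $\des(\pi)=\asc(T)$ and $\plat(\pi)=\plat(T)$.
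\end{proof}

\section{Main result}

\begin{theorem}[{Elizalde~\cite[Thm.~3.1]{Eli-canon}}]\label{thm:main}
For all $n,k\ge1$ and $\sigma\in\S_n$,
$$C_n^{k,\sigma}(t,u)=t^{\des(\sigma)}N_{n,k}(t,u).$$
Consequently, $C_n^k(t,u)=A_n(t)\,N_{n,k}(t,u)$.
\end{theorem}

The product formula is the sum of the first identity over $\S_n$. To prove the first identity, put
$$Q_\sigma=\sum_{\pi\in\C_n^{k,\sigma}}t^{\des(\pi)-\des(\sigma)}u^{\plat(\pi)}.$$
By Lemma~\ref{lem:id}, what we need to show is that $Q_\sigma=Q_{\id}$ for every $\sigma$.

\section{The bijections}

We describe two operations on words over $[n]$. Each is applied to $\sigma$ and to $\pi\in\C_n^{k,\sigma}$ at the same time. We show that they preserve $Q_\sigma$, and then use them to sort $\sigma$. Three facts are immediate from the definition of $\C_n^{k,\sigma}$.
\begin{enumerate}[(a)]
\item Every $\pi\in\C_n^{k,\sigma}$ starts with $\sigma_1$ and ends with $\sigma_n$, since its first entry is a first copy and its last entry is a $k$th copy.
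\item Renaming the letters by any $\alpha\in\S_n$ maps $\C_n^{k,\sigma}$ bijectively onto $\C_n^{k,\alpha\circ\sigma}$.
\item A permutation of $\M$ lies in $\C_n^{k,\sigma}$ if and only if the $j$th copy of $\sigma_r$ precedes the $j$th copy of $\sigma_{r+1}$ for all $j\in[k]$ and $r\in[n-1]$.
\end{enumerate}

\subsection{Shifting the values}

\begin{definition}
The \emph{shift} $c(w)$ of a word $w$ is obtained by replacing each $1$ with $n$ and each entry $x>1$ with $x-1$.
\end{definition}

For example, if $n=4$, then $c(223143243)=112432132$.

\begin{lemma}\label{lem:shift}
For every $\sigma\in\S_n$, we have $Q_{c(\sigma)}=Q_\sigma$.
\end{lemma}

\begin{proof}
By (b), $c$ is a bijection from $\C_n^{k,\sigma}$ to $\C_n^{k,c(\sigma)}$, and it preserves plateaus. In any word $w$, the shift changes only the comparisons between a $1$ and a different letter. Thus each maximal run of $1$s loses a descent on its left, unless it starts $w$, and gains a descent on its right, unless it ends $w$. Hence $\des(c(w))-\des(w)$ depends only on the first and last letters of $w$. By (a), this difference is the same for $\pi\in\C_n^{k,\sigma}$ as for $\sigma$, so
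$$\des(c(\pi))-\des(c(\sigma))=\des(\pi)-\des(\sigma).\qedhere$$
\end{proof}

\subsection{Flipping blocks}

\begin{definition}
For $a\in[n-1]$, the \emph{flip} $s_a(w)$ of a word $w$ is obtained by reversing every maximal block of adjacent entries belonging to $\{a,a+1\}$, and then exchanging the letters $a$ and $a+1$.
\end{definition}

For example, $s_2(\underline{223}\,14\,\underline{32}\,4\,\underline{3})=\underline{233}\,14\,\underline{32}\,4\,\underline{2}$. The blocks keep their positions, so $s_a$ is an involution. If $a$ and $a+1$ are not adjacent in $\sigma\in\S_n$, then $s_a(\sigma)$ is just $\sigma$ with these two entries exchanged.

\begin{lemma}\label{lem:flip}
If $a$ and $a+1$ are not adjacent in $\sigma\in\S_n$, then $Q_{s_a(\sigma)}=Q_\sigma$.
\end{lemma}

\begin{proof}
The flip preserves $\des$ and $\plat$ on all words, in particular on $\sigma$. Indeed, inside a block, the reversal and the exchange each interchange descents with ascents and keep plateaus as plateaus. All other comparisons are unaffected, because a letter outside $\{a,a+1\}$ compares in the same way with $a$ as with $a+1$.

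Now let $\pi\in\C_n^{k,\sigma}$. For each $r$, at most one of $\sigma_r,\sigma_{r+1}$ lies in $\{a,a+1\}$, so reversing the blocks of $\pi$ does not change its subsequence formed by the copies of $\sigma_r$ and $\sigma_{r+1}$. By (c), the word is still in $\C_n^{k,\sigma}$ after the reversal, and by (b), the exchange takes it to $\C_n^{k,s_a(\sigma)}$. The same argument applies to $s_a(\sigma)$ in place of $\sigma$, so the involution $s_a$ is a bijection between these two sets.
\end{proof}

\subsection{Sorting $\sigma$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $Q_\sigma=Q_{\id}$ by induction on $\sigma$ in lexicographic order. If $\sigma\ne\id$, write
$$\sigma=1\,2\dots i\ \,b\,\dots,\qquad\text{where } i\ge0\text{ and }b>i+1.$$
The entry $i+1$ is then in some position $p\ge i+2$. Apply $s_i,s_{i-1},\dots,s_1$ in this order (no flips if $i=0$). When $s_a$ is applied, $a$ is in position $a\le i$ and $a+1$ is in position $p$, so they are not adjacent. The result begins with $2\,3\dots(i+1)\ b$, and its shift is
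$$\tau=1\,2\dots i\ \,(b-1)\,\dots,$$
which is lexicographically smaller than $\sigma$. Lemmas~\ref{lem:shift} and~\ref{lem:flip} and the induction hypothesis give $Q_\sigma=Q_\tau=Q_{\id}$.
\end{proof}

Applying the same shifts and flips to $\pi$ gives an explicit bijection $\C_n^{k,\sigma}\to\C_n^{k,\id}$ that preserves $\plat$ and lowers $\des$ by $\des(\sigma)$. Figure~\ref{fig:example} shows an example.

\begin{figure}[htb]
$$\begin{array}{c|cc|ccc}
\text{map applied}&\sigma&\pi&\des(\sigma)&\des(\pi)&\plat(\pi)\\ \hline
   &3142&313342114242&2&5&2\\
c  &2431&242231443131&2&5&2\\
c  &1324&131124332424&1&4&2\\
s_1&2314&231224331414&1&4&2\\
c  &1243&124113224343&1&4&2\\
s_2&1342&134113324242&1&4&2\\
s_1&2341&234223314141&1&4&2\\
c  &1234&123112243434&0&3&2
\end{array}$$
\caption{The bijection for $k=3$ and $\sigma=3142$. The difference $\des(\pi)-\des(\sigma)$ equals $3$ throughout.}
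\label{fig:example}
\end{figure}

\section{Related constructions}

Each of the three steps has a precedent. Lemma~\ref{lem:shift} is a form of the classical fact that the number of cyclic descents is invariant under adding a constant to all values modulo $n$; see, for example, \cite[Sec.~6]{LP}. To our knowledge, this fact has not previously been used to prove Theorem~\ref{thm:main}.

The statement of Lemma~\ref{lem:flip} is due to Elizalde~\cite[Lemma~4.3]{Eli-canon}, who proves it by rearranging the runs inside each block. For $k=2$, the flip is the map used for the same purpose in~\cite{Eli-nonnesting}. Involutions that act locally on two consecutive letters go back at least to Bender and Knuth~\cite{BK}.

Finally, in terms of the word $\sigma^{-1}$, a shift moves the first letter to the end, and a flip as in Lemma~\ref{lem:flip} commutes two neighboring letters that differ by more than one. The sorting step is therefore a version of the standard argument that any two Coxeter elements of type $A$ are related by rotations and commutations; see \cite[Sec.~3.16]{Humphreys} and~\cite{EE}.

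\begin{thebibliography}{99}

\bibitem{BD}
M.~Beck and D.~Deligeorgaki.
\newblock Canon permutation posets.
\newblock arXiv:2410.03245. Extended abstract in {\em S\'em. Lothar. Combin.} 93B (2025), Art.~60.

\bibitem{BK}
E.~A. Bender and D.~E. Knuth.
\newblock Enumeration of plane partitions.
\newblock {\em J. Combin. Theory Ser. A} 13 (1972), 40--54.

\bibitem{Branden}
P.~Br\"and\'en.
\newblock Sign-graded posets, unimodality of $W$-polynomials and the Charney--Davis conjecture.
\newblock {\em Electron. J. Combin.} 11(2) (2004), R9.

\bibitem{Eli-nonnesting}
S.~Elizalde.
\newblock Descents on nonnesting multipermutations.
\newblock {\em European J. Combin.}, Paper No.~103846. arXiv:2204.00165.

\bibitem{Eli-canon}
S.~Elizalde.
\newblock Canon permutations and generalized descents of standard Young tableaux.
\newblock arXiv:2403.14914.

\bibitem{Eli-symmetry}
S.~Elizalde.
\newblock Symmetry of ascent and descent distributions on rectangular and staircase tableaux.
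\newblock arXiv:2501.07573.

\bibitem{EE}
H.~Eriksson and K.~Eriksson.
\newblock Conjugacy of Coxeter elements.
\newblock {\em Electron. J. Combin.} 16(2) (2009), R4.

\bibitem{Humphreys}
J.~E. Humphreys.
\newblock {\em Reflection Groups and Coxeter Groups}.
\newblock Cambridge University Press, 1990.

\bibitem{LP}
T.~Lam and A.~Postnikov.
\newblock Alcoved polytopes I.
\newblock {\em Discrete Comput. Geom.} 38 (2007), 453--478. arXiv:math/0501246.

\bibitem{EC1}
R.~P. Stanley.
\newblock {\em Enumerative Combinatorics, Vol.~1}, second edition.
\newblock Cambridge University Press, 2012.

\bibitem{Stembridge}
J.~R. Stembridge.
\newblock Coxeter cones and their $h$-vectors.
\newblock {\em Adv. Math.} 217 (2008), 1935--1961.

\bibitem{Sulanke}
R.~A. Sulanke.
\newblock Generalizing Narayana and Schr\"oder numbers to higher dimensions.
\newblock {\em Electron. J. Combin.} 11 (2004), R54.

\end{thebibliography}

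\end{document}
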